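# Essential commutants of truncated Toeplitz operators and commutant lifting modulo compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an operator on a model space $K_\theta$ commutes with all analytic truncated Toeplitz operators modulo compact operators if and only if it is a compact perturbation of one of them. This holds for every inner function $\theta$ and comes with a distance estimate whose constant is absolute. More generally, we prove a commutant lifting theorem modulo compact operators for absolutely continuous contractions with a finite defect index, and show that finiteness cannot be dropped. We also find the essential commutant of all truncated Toeplitz operators with bounded symbols, classify the $H^\infty$-calculi of model operators modulo compact operators, and determine when compact operators can be replaced by a Schatten class.

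## 1. Introduction

Let $\theta$ be a nonconstant inner function in the unit disk $\mathbb D$. Write $K_\theta=H^2\ominus\theta H^2$, and let $P_\theta$ be the orthogonal projection of $L^2=L^2(\mathbb T,m)$ onto $K_\theta$. A function $\phi\in L^\infty$ gives rise to the truncated Toeplitz operator
$$A_\phi f=P_\theta(\phi f),\qquad f\in K_\theta ;$$
see [21] and the survey [6]. The operators $A_h$, $h\in H^\infty$, form the functional calculus of the model operator $S_\theta=A_z$. D. Sarason [19] proved that they exhaust the commutant of $S_\theta$. B. Sz.-Nagy and C. Foias [22] extended his result to the commutant lifting theorem for contractions. In this paper we prove the counterparts of both theorems in the Calkin algebra.

We write $[X]$ for the class of an operator $X$ modulo compact operators, $\|X\|_e$ for its essential norm, and $C$ for the space of continuous functions on the unit circle $\mathbb T$.

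### The essential commutant

Continuing the work [9], R. V. Bessonov [2] showed that $\pi:\phi\mapsto[A_\phi]$ is a contractive homomorphism of the Sarason algebra $C+H^\infty$ with kernel $\theta(C+H^\infty)$, and he computed the spectrum of $\pi(\phi)$. In view of Sarason's theorem, one asks whether this calculus exhausts its own commutant. Commutation with $S_\theta$ alone says too little here: for $\theta=\exp\frac{z+1}{z-1}$ the operator $I-S_\theta$ is compact.

**Theorem 1.** *Let $\theta$ be an inner function and let $X$ be a bounded operator on $K_\theta$. The following are equivalent:*

1. *$XA_h-A_hX$ is compact for every $h\in H^\infty$;*
2. *$X-A_\phi$ is compact for some $\phi\in C+H^\infty$;*
3. *$X-A_g$ is compact for some $g\in H^\infty$.*

*Moreover, there is an absolute constant $c$ such that for all $\theta$ and all $X$*
$$\inf_{g\in H^\infty}\|X-A_g\|\le c\sup_{\|h\|_{H^\infty}\le1}\|XA_h-A_hX\|,\tag{1}$$
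$$\inf_{g\in H^\infty}\|X-A_g\|_e\le c\sup_{\|h\|_{H^\infty}\le1}\|XA_h-A_hX\|_e.\tag{2}$$

Thus the range of $\pi$ is a maximal commutative subalgebra of the Calkin algebra. No restriction on $\theta$ is needed. By contrast, the existence of bounded symbols for all bounded truncated Toeplitz operators is now known to characterize one-component inner functions [12, 13].

The closest earlier results are two classical theorems. B. Johnson and S. Parrott [11] found the essential commutant of a commutative von Neumann algebra. This gives the equivalence of assertions 1 and 3 for interpolating Blaschke products. K. Davidson [8] proved the equivalence of assertions 1 and 2 for Toeplitz operators on $H^2$, where assertion 3 is strictly stronger; see also J. Xia [24]. In those settings one can average $X$ over unitary or isometric elements of the algebra. The algebra $\{A_h\}$ contains no isometries except scalars. Our substitute for averaging is J. Bourgain's Grothendieck theorem for the disk algebra [3].

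### Commutant lifting modulo compact operators

Let $T_1,T_2$ be contractions on separable Hilbert spaces $\mathcal H_1,\mathcal H_2$. The minimal unitary dilation $U_j$ of $T_j$ acts on
$$\mathcal K_j=\mathcal G_j^-\oplus\mathcal H_j\oplus\mathcal G_j^+,$$
where $\mathcal G_j^+$ and $\mathcal H_j\oplus\mathcal G_j^+$ are invariant under $U_j$. The commutant lifting theorem states that $XT_1=T_2X$ if and only if there is a bounded operator $Y:\mathcal K_1\to\mathcal K_2$ such that
$$YU_1=U_2Y,\qquad Y=\begin{pmatrix}*&0&0\\ *&X&0\\ *&*&*\end{pmatrix},\tag{3}$$
and that one can take $\|Y\|=\|X\|$. We call $Y$ an *essential lifting* of $X$ if the first equality in (3) holds exactly and the second holds modulo compact operators.

A contraction is *absolutely continuous* if its minimal unitary dilation has absolutely continuous spectral measure. Such contractions have an $H^\infty$-calculus, and they include all completely nonunitary ones.

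**Theorem 2.** *Let $T_1,T_2$ be absolutely continuous contractions such that at least one of the operators $I-T_1T_1^*$, $I-T_2^*T_2$ has finite rank. A bounded operator $X:\mathcal H_1\to\mathcal H_2$ has an essential lifting if and only if $Xh(T_1)-h(T_2)X$ is compact for every $h\in H^\infty$. In this case the infimum of the norms of its essential liftings equals $\|X\|_e$.*

For the unilateral shift this is Davidson's theorem. For the bilateral shift it is the Johnson–Parrott theorem for $L^\infty$. For the pair formed by the shift and the backward shift it characterizes the compact perturbations of Hankel operators; the class obtained by testing only $h=z$ was studied in [14]. Compact operators in the exact commutant of a contraction were studied by P. Muhly [15]. We show in Section 3 that Theorem 2 fails without the rank condition, even if $I-T_1$ and $I-T_2$ are of trace class.

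Section 4 contains three further results. The essential commutant of all $A_f$, $f\in L^\infty$, is given by quasicontinuous symbols. The calculi of $S_{\theta_1}$ and $S_{\theta_2}$ are unitarily equivalent modulo compact operators exactly when $\theta_2/\theta_1$ has an argument in VMO. Finally, the Schatten class analogue of the equivalence in Theorem 1 holds exactly for finite products of interpolating Blaschke products.

## 2. Proof of Theorem 1

We work in a setting that also covers Theorem 2. Let $V$ be an absolutely continuous isometry on a space $\mathcal E$ with $d=\dim\ker V^*<\infty$. Let $W$ be an absolutely continuous coisometry on a space $\mathcal F$. If functions $h_n\in H^\infty$ converge to $h$ boundedly almost everywhere on $\mathbb T$, then $h_n(V)\to h(V)$ and $h_n(W)\to h(W)$ strongly.

For a bounded operator $Z:\mathcal E\to\mathcal F$ put
$$\delta_Z(h)=Zh(V)-h(W)Z,\qquad \|\delta_Z\|=\sup_{\|h\|_\infty\le1}\|\delta_Z(h)\|,\qquad \eta(Z)=\sup_{\|h\|_\infty\le1}\|\delta_Z(h)\|_e,$$
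where $h\in H^\infty$. We have the Leibniz rule
$$\delta_Z(fg)=\delta_Z(f)g(V)+f(W)\delta_Z(g).\tag{4}$$
Let $\mathrm{Hank}$ be the space of bounded operators $\Gamma$ with $\Gamma V=W\Gamma$. Approximation by Fejér means shows that $\|\delta_Z\|$ can be computed on polynomials. In particular, $\delta_\Gamma=0$ for $\Gamma\in\mathrm{Hank}$.

We use two known results. The first is the commutant lifting theorem [22, Chapter II] for the pair $V,W$.

**Theorem (B. Sz.-Nagy, C. Foias).** *Let $U_1$ and $U_2^*$ be the minimal unitary extensions of $V$ and $W^*$. Then $\mathrm{Hank}$ consists of the operators $\Gamma_Y=P_{\mathcal F}Y|\mathcal E$, where $YU_1=U_2Y$. Every $\Gamma\in\mathrm{Hank}$ has such a representation with $\|Y\|=\|\Gamma\|$.*

Replacing $Y$ by $YU_1^{-n}$, we see that for all $\Gamma\in\mathrm{Hank}$ and $n\ge0$
$$\Gamma=\Gamma'V^n\quad\text{for some }\Gamma'\in\mathrm{Hank}\text{ with }\|\Gamma'\|=\|\Gamma\|.\tag{5}$$

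The second result [3] says that operators from the disk algebra $\mathcal A=C\cap H^\infty$ to a Hilbert space are 2-summing.

**Theorem (J. Bourgain).** *There is an absolute constant $\kappa\ge1$ such that every bounded linear map $L$ from $\mathcal A$ to a Hilbert space satisfies*
$$\sum_i\|Lh_i\|^2\le\kappa^2\|L\|^2\,\Big\|\sum_i|h_i|^2\Big\|_\infty$$
*for all finite families $h_i\in\mathcal A$.*

Put $\kappa_d=\kappa\sqrt{d+1}$. In the first lemma we apply this inequality at a single cyclic vector. The idea is modelled on E. Christensen's treatment of derivations of $C^*$-algebras [7]. Related estimates for Hankel operators appear in [1, 4], and the argument for unitary $V$ is standard [5].

**Lemma 2.1.** *For every $Z$ there is $\Gamma\in\mathrm{Hank}$ such that $\|Z-\Gamma\|\le\kappa_d\|\delta_Z\|$.*

*Proof.* By the Wold decomposition, $V$ is the orthogonal sum of a unitary operator and $d$ copies of the shift $S$ on $H^2$. It suffices to obtain the bound $\kappa\|\delta_Z\|$ on each summand.

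If $V$ is unitary, then $\|Z-W^nZV^{-n}\|=\|\delta_Z(z^n)\|\le\|\delta_Z\|$. Any weak limit point of the Cesàro means of $W^nZV^{-n}$ serves as $\Gamma$.

Now let $V=S$. Let $\mathcal P$ be the space of polynomials with the $H^2$ norm, and let $\overline{\mathcal F}$ be the conjugate space of $\mathcal F$. Give the algebraic tensor product $\mathcal P\otimes\overline{\mathcal F}$ the projective norm. Its bounded functionals correspond isometrically to bounded operators $R:H^2\to\mathcal F$ by the formula $\Lambda_R(p\otimes\bar y)=(Rp,y)$. Consider the subspace
$$\mathcal N=\Big\{\sum p_i\otimes\bar y_i:\ \sum p_i(W)^*y_i=0\Big\}.$$

Take any representation $t=\sum p_i\otimes\bar y_i$ of an element of $\mathcal N$, rescaled so that $\|p_i\|_2=\|y_i\|$. Let $\varepsilon>0$. By the Fejér–Riesz theorem, there is a polynomial $g$ without zeros in the closed disk such that $|g|^2=\varepsilon+\sum|p_i|^2$ on $\mathbb T$. The functions $h_i=p_i/g$ lie in $\mathcal A$ and satisfy $\sum|h_i|^2\le1$. Since $g(W)$ is invertible, we also have $\sum h_i(W)^*y_i=0$.

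The identity $Zp_i=\delta_Z(h_i)g+h_i(W)Zg$ and Bourgain's theorem for the map $h\mapsto\delta_Z(h)g$ now give
$$|\Lambda_Z(t)|=\Big|\sum(\delta_Z(h_i)g,y_i)\Big|\le\kappa\|\delta_Z\|\,\|g\|_2\Big(\sum\|y_i\|^2\Big)^{1/2}.$$
As $\varepsilon\to0$, the right side tends to $\kappa\|\delta_Z\|\sum\|p_i\|_2\|y_i\|$. By the Hahn–Banach theorem, there is an operator $R$ with $\|R\|\le\kappa\|\delta_Z\|$ and $\Lambda_R=\Lambda_Z$ on $\mathcal N$. All tensors $zp\otimes\bar y-p\otimes\overline{W^*y}$ belong to $\mathcal N$. Hence $\Gamma=Z-R$ satisfies $\Gamma S=W\Gamma$. ∎

For $\zeta\in\mathbb T$ consider the peak function $u_\zeta(z)=(1+\bar\zeta z)/2$. The next lemma shows that, near each point of the circle, the essential norms of the commutators control their norms. The proof is a gliding hump argument in the spirit of [8, 11].

**Lemma 2.2.** *Put $\omega_k(\zeta)=\sup_{\|h\|_\infty\le1}\|\delta_Z(u_\zeta^kh)\|$. Then*
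$$\lim_{k\to\infty}\max_{\zeta\in\mathbb T}\omega_k(\zeta)\le3\eta(Z).$$

*Proof.* The functions $\omega_k$ are continuous and decrease in $k$. Suppose that the limit exceeds some $a>0$. By compactness, there is a point $\zeta$ with $\omega_k(\zeta)>a$ for all $k$. Write $u=u_\zeta$ and $\delta=\delta_Z$.

Since $1-u^l\to1$ boundedly almost everywhere, there are integers $l_k$ and functions $h_k$ in the unit ball of $H^\infty$ such that
$$\|\delta(f_k)\|>a,\qquad f_k=u^k(1-u^{l_k})h_k.$$
The continuous functions $b_k=|u^k(1-u^{l_k})|$ are bounded by $2$ and vanish at $\zeta$. They tend to zero uniformly outside each neighbourhood of $\zeta$. We can therefore choose, alternately, indices $k_j$ and neighbourhoods $\mathbb T=O_1\supset O_2\supset\cdots$ of $\zeta$ so that $b_{k_j}\le2^{-j}$ outside $O_j\setminus O_{j+1}$. After passing to this subsequence we have $\sum|f_j|\le3$ almost everywhere.

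The operators $\delta(f_j)$ tend to zero strongly, hence in norm on each finite-dimensional subspace. Passing to a further subsequence, we find inductively orthonormal vectors $x_j$ such that
$$\|\delta(f_j)x_j\|>a-2^{-j},\qquad \|\delta(f_j)x_i\|\le2^{-j}\quad(i<j).$$
Next choose signs $\epsilon_j=\pm1$ one at a time so that
$$\Big\|\sum_{i\le j}\epsilon_i\delta(f_i)x_j\Big\|\ge\|\delta(f_j)x_j\|.$$
The series $f=\sum\epsilon_jf_j$ converges boundedly almost everywhere, and $\|f\|_\infty\le3$. We get $\|\delta(f)x_j\|\ge a-2^{1-j}$ for all $j$. Hence $a\le\|\delta(f)\|_e\le3\eta(Z)$. ∎

We now apply Lemma 2.1 near each point of the circle and glue the resulting operators together.

**Lemma 2.3.** *For every $Z$ we have $\inf_{\Gamma\in\mathrm{Hank}}\|Z-\Gamma\|_e\le14\kappa_d\,\eta(Z)$.*

*Proof.* Fix $a>3\eta(Z)$ and choose $k\ge1$ with $\omega_{2k}\le a$ on $\mathbb T$. For $Z_\zeta=Zu_\zeta^{2k}(V)$, formula (4) gives
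$$\delta_{Z_\zeta}(h)=\delta_Z(h)u_\zeta^{2k}(V)=\delta_Z(hu_\zeta^{2k})-h(W)\delta_Z(u_\zeta^{2k}).$$
Thus $\|\delta_{Z_\zeta}\|\le2a$. By Lemma 2.1, $Z_\zeta=\Gamma_\zeta+R_\zeta$, where $\Gamma_\zeta\in\mathrm{Hank}$ and $\|R_\zeta\|\le2a\kappa_d$.

Let $\mathbb E$ denote the mean over the roots of unity $\zeta$ of order dividing $2k+1$. Put $\gamma_k=4^{-k}\binom{2k}{k}$. The sequence $k\gamma_k$ increases, so $\gamma_k\le2\gamma_{2k}$. The binomial formula gives
$$\mathbb E\,\zeta^{2k}u_\zeta^{4k}=\gamma_{2k}z^{2k},\qquad \mathbb E\,|u_\zeta^k|^2=\gamma_k\ \text{ on }\mathbb T,$$
$$\mathbb E\,u_\zeta^k(V)^*u_\zeta^k(V)=\gamma_kI,\qquad \mathbb E\,u_\zeta^k(W)u_\zeta^k(W)^*=\gamma_kI.$$
Using the first of these identities and $\delta_{R_\zeta}=\delta_{Z_\zeta}$, we obtain
$$\gamma_{2k}ZV^{2k}=\mathbb E\,\zeta^{2k}\Gamma_\zeta u_\zeta^{2k}(V)+\mathbb E\,\zeta^{2k}u_\zeta^k(W)R_\zeta u_\zeta^k(V)+\mathbb E\,\zeta^{2k}\delta_Z(u_\zeta^k)u_\zeta^{3k}(V).\tag{6}$$
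The first term lies in $\mathrm{Hank}$. For the other two we use the inequality
$$\|\mathbb E\,x_\zeta r_\zeta y_\zeta\|\le\|\mathbb E\,x_\zeta x_\zeta^*\|^{1/2}\,\max_\zeta\|r_\zeta\|\,\|\mathbb E\,y_\zeta^*y_\zeta\|^{1/2},$$
valid in every $C^*$-algebra. It bounds the norm of the second term by $2a\kappa_d\gamma_k$.

To treat the third term, represent the Calkin algebra of $\mathcal E\oplus\mathcal F$ faithfully on a Hilbert space. For a unit vector $y$ of that space, $h\mapsto([\delta_Z(h)]\,\cdot\,,y)$ is a linear map from $\mathcal A$ to the dual Hilbert space, of norm at most $\eta(Z)$. Bourgain's theorem gives
$$\mathbb E\,\|[\delta_Z(u_\zeta^k)]^*y\|^2\le\kappa^2\eta(Z)^2\gamma_k.$$
Consequently, the third term in (6) has essential norm at most $\kappa\eta(Z)\gamma_k$.

Divide (6) by $\gamma_{2k}$ and use (5) to write its first term as $\Gamma V^{2k}$ with $\Gamma\in\mathrm{Hank}$. The range of the isometry $V^{2k}$ has finite codimension, so
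$$\|Z-\Gamma\|_e=\|(Z-\Gamma)V^{2k}\|_e\le4a\kappa_d+2\kappa\eta(Z).$$
It remains to let $a\to3\eta(Z)$. ∎

**Lemma 2.4.** *Suppose that $\delta_Z(h)$ is compact for all $h\in H^\infty$. Then for every $\varepsilon>0$ there is $\Gamma\in\mathrm{Hank}$ such that $Z-\Gamma$ is compact and $\|\Gamma\|\le\|Z\|_e+\varepsilon$.*

*Proof.* Assume first that $Z\in\mathrm{Hank}$. The maps
$$M_n(B)=\frac1{n+1}\sum_{j=0}^nW^{n-j}BV^j$$
are contractive, and $M_n(Z)=ZV^n$. We claim that $\|M_n(K)\|\to0$ for every compact $K$. It is enough to consider $K=(\cdot,x)y$, for which
$$\|M_n(K)\|\le\|y\|\sup_{\|\xi\|\le1}\Big(\frac1{n+1}\sum_{j=0}^n|(U_1^j\xi,x)|^2\Big)^{1/2}.$$
As a function of a vector $x$ in the space of $U_1$, the supremum is a seminorm bounded by $\|x\|$. It is $O(n^{-1/2})$ when the spectral measure of $x$ has bounded density, because then $\{U_1^{-j}x\}$ is a Bessel sequence. Such vectors are dense by absolute continuity, and the claim follows.

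Hence $\|ZV^n\|\le\|Z\|_e+\varepsilon$ for large $n$. By (5), there is $\Gamma\in\mathrm{Hank}$ with $\Gamma V^n=ZV^n$ and $\|\Gamma\|=\|ZV^n\|$. The rank of $Z-\Gamma$ is at most $nd$. This proves the lemma for $Z\in\mathrm{Hank}$.

It follows that the space $\{[\Gamma]:\Gamma\in\mathrm{Hank}\}$ is isometric to a quotient of the Banach space $\mathrm{Hank}$, and is therefore closed. For a general $Z$ with $\eta(Z)=0$, Lemma 2.3 shows that $[Z]$ belongs to this space, and the first case applies. ∎

**Lemma 2.5.** *For every inner function $\theta$ we have $C+H^\infty=\theta C+H^\infty$.*

*Proof.* The space $(C+H^\infty)/H^\infty$ is isometric to $C/\mathcal A$, and its dual is $zH^1$. Consider the map $g\mapsto\theta g+H^\infty$ from $C$ to this space. Its adjoint sends $f\in zH^1$ to the measure $\theta f\,dm$, and so is isometric. Hence the map is onto. ∎

**Proof of Theorem 1.** Assertion 3 clearly implies assertions 1 and 2. The operators with symbols in $\theta C$ are compact [2, Proposition 2.1], so assertion 2 implies assertion 3 by Lemma 2.5.

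Let $P_+$ and $P_-$ be the projections of $L^2$ onto $H^2$ and $H^2_-=L^2\ominus H^2$. Take $V=S$ on $H^2$ and $Wf=P_-(zf)$ on $H^2_-$. Then $\mathrm{Hank}$ consists of the Hankel operators $H_\psi f=P_-(\psi f)$ with $\psi\in L^\infty$. Recall from [17, Chapter 1] that
$$\|H_\psi\|=\operatorname{dist}(\psi,H^\infty),\qquad \|H_\psi\|_e=\operatorname{dist}(\psi,C+H^\infty).\tag{7}$$

For an operator $X$ on $K_\theta$ define $Z_X:H^2\to H^2_-$ by $Z_Xf=\bar\theta XP_\theta f$. The map $X\mapsto Z_X$ preserves norms, essential norms and singular values. Since $P_\theta f=\theta P_-(\bar\theta f)$ for $f\in H^2$, we have
$$Z_{A_h}=H_{\bar\theta h},\qquad \delta_{Z_X}(h)=Z_{XA_h-A_hX},\qquad h\in H^\infty.\tag{8}$$
The operator $Z_X$ vanishes on $\theta H^2$. Therefore
$$H_{\theta\psi}=(H_\psi-Z_X)\theta(S),\qquad \psi\in L^\infty.\tag{9}$$

By (7) and (9), $\operatorname{dist}(\psi,\bar\theta H^\infty)\le\|Z_X-H_\psi\|$. In view of (8), this gives
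$$\inf_g\|X-A_g\|\le2\|Z_X-H_\psi\|,$$
and Lemma 2.1 yields (1). Likewise, (7), (9) and Lemma 2.5 give $\operatorname{dist}(\psi,C+\bar\theta H^\infty)\le\|Z_X-H_\psi\|_e$. Hankel operators with continuous symbols are compact, so
$$\inf_g\|X-A_g\|_e\le2\|Z_X-H_\psi\|_e,$$
and Lemma 2.3 yields (2). Both estimates hold with $c=40\kappa$.

Finally, assume assertion 1. By Lemma 2.4, $Z_X-H_\psi$ is compact for some $\psi$. Then $H_{\theta\psi}$ is compact by (9), so $\theta\psi\in C+H^\infty$. By Lemma 2.5, $\psi-\bar\theta g\in C$ for some $g\in H^\infty$. Hence $Z_X-Z_{A_g}$ is compact, which is assertion 3. ∎

## 3. Proof of Theorem 2

Passing to adjoints replaces $(T_1,T_2,X,Y)$ by $(T_2^*,T_1^*,X^*,Y^*)$ and interchanges the spaces $\mathcal G^+$ and $\mathcal G^-$. We may therefore assume that $I-T_1T_1^*$ has finite rank. Put
$$\mathcal E=\mathcal H_1\oplus\mathcal G_1^+,\quad V=U_1|\mathcal E,\qquad \mathcal F=\mathcal G_2^-\oplus\mathcal H_2,\quad W=P_{\mathcal F}U_2|\mathcal F.$$
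Then $V$ and $W^*$ are the minimal isometric dilations of $T_1$ and $T_2^*$. Their minimal unitary extensions are $U_1$ and $U_2^*$, and $\dim\ker V^*=\operatorname{rank}(I-T_1T_1^*)$; see [22, Chapter II]. So the results of Section 2 apply.

Consider $Z=XP_{\mathcal H_1}:\mathcal E\to\mathcal F$. Since $P_{\mathcal H_1}h(V)=h(T_1)P_{\mathcal H_1}$ and $h(W)|\mathcal H_2=h(T_2)$, we have
$$\delta_Z(h)=\big(Xh(T_1)-h(T_2)X\big)P_{\mathcal H_1}.\tag{10}$$
If $YU_1=U_2Y$, then $\Gamma_Y$ is the upper right $2\times2$ corner of the matrix of $Y$. Thus $Y$ is an essential lifting of $X$ exactly when $Z-\Gamma_Y$ is compact.

If such a $Y$ exists, then $\delta_Z(h)=\delta_{Z-\Gamma_Y}(h)$ is compact for all $h$, and $\|X\|_e=\|\Gamma_Y\|_e\le\|Y\|$. Conversely, suppose that all the operators (10) are compact. Lemma 2.4 gives $\Gamma\in\mathrm{Hank}$ such that $Z-\Gamma$ is compact and $\|\Gamma\|\le\|X\|_e+\varepsilon$. Writing $\Gamma=\Gamma_Y$ with $\|Y\|=\|\Gamma\|$, we obtain the required lifting. ∎

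**Example.** We show that the rank condition cannot be omitted. Let $S$ now denote the shift on $H^2(\ell^2)$, and use the notation $\delta_Z$, $\mathrm{Hank}$ for the pair $S,S^*$.

G. Pisier [18] constructed an operator $B$ such that
$$R=\begin{pmatrix}S^*&B\\0&S\end{pmatrix}$$
is polynomially bounded but not similar to a contraction. The upper right entry $\Delta(p)$ of $p(R)$ satisfies the Leibniz rule (4) and an estimate $\|\Delta(p)\|\le M\|p\|_\infty$. The equation $B=ZS-S^*Z$ has no bounded solution, since otherwise $R$ would be similar to $S^*\oplus S$.

Define $Z_0$ on vector polynomials by $Z_0(pe)=\Delta(p)e$, where $e\in\ell^2$. Let $(D_nf)(z)=Q_nf(r_nz)$, where $r_n\uparrow1$ and $Q_n$ is the projection onto the first $n$ coordinates. Since $\|Z_0(z^ke)\|\le M\|e\|$, the operators $K_n=D_nZ_0D_n$ are compact. The relation $D_nS=r_nSD_n$ gives
$$\delta_{K_n}(p)=D_n\,\Delta\big(p(r_n\,\cdot)\big)\,D_n.$$
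So $\|\delta_{K_n}\|\le M$, and $\delta_{K_n}(z)\to B$ weakly. It follows that $t_n=\operatorname{dist}(K_n,\mathrm{Hank})\to\infty$. Indeed, a weak limit point of a bounded subsequence $K_n-\Gamma_n$, with $\Gamma_n\in\mathrm{Hank}$, would solve the equation above.

Let $\Gamma$ be an element of $\mathrm{Hank}$ nearest to $K_n/t_n$. The operators $D_l\Gamma D_l$ are compact and lie in $\mathrm{Hank}$. For large $l$ we have $\|K_n/t_n-D_l\Gamma D_l\|<2$. Approximating these differences by finite matrices, we get operators $X_n$ with
$$\|X_n\|\le2,\qquad \operatorname{dist}(X_n,\mathrm{Hank})\ge\tfrac12,\qquad \|\delta_{X_n}\|\to0.$$
Here $X_n=P_{L_n}X_nP_{L_n}$, where $L_n$ is the space of $\mathbb C^{N_n}$-valued polynomials of degree less than some $N_n$.

Let $J_n$ be the compression of $S$ to $L_n$, and let $b_n(z)=(z+a_n)/(1+a_nz)$ with $0<a_n<1$. On $\bigoplus L_n$ define
$$T_1=\bigoplus b_n(J_n),\qquad T_2=T_1^*,\qquad X=\bigoplus X_n.$$
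These contractions are completely nonunitary. If $a_n\to1$ fast enough, then $I-T_1$ and $I-T_2$ are of trace class. The operator $Xh(T_1)-h(T_2)X$ is compact for every $h\in H^\infty$, because its blocks are the finite matrices $\delta_{X_n}(h\circ b_n)|L_n$, which tend to zero in norm.

For this pair, $V=\bigoplus b_n(S)$ acts on $\bigoplus H^2(\mathbb C^{N_n})$, and $W=V^*$. Suppose that $X$ has an essential lifting $Y$. The diagonal blocks $\Gamma_n$ of $\Gamma_Y$ intertwine $b_n(S)$ with $b_n(S^*)$, and hence $S$ with $S^*$. They also satisfy $\|X_n-\Gamma_n\|\to0$. This contradicts the choice of $X_n$.

## 4. Quasicontinuous symbols, unitary equivalence, and Schatten classes

### 4.1. Commuting with all bounded symbols

Let $QC=(C+H^\infty)\cap\overline{(C+H^\infty)}$. This $C^*$-algebra consists of those $f\in L^\infty$ for which the operator $\alpha(f)=M_fP_+-P_+M_f$ on $L^2$ is compact. Davidson [8] showed that $QC$ describes the essential commutant of all Toeplitz operators on $H^2$. There this follows from the analytic case and uniqueness of symbols. On $K_\theta$ symbols are not unique, and we construct the required one using the following result [23].

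**Theorem (T. Wolff).** *Each $f\in L^\infty$ is multiplied into $QC$ by some outer function belonging to $QC\cap H^\infty$.*

**Proposition 4.1.** *An operator $X$ on $K_\theta$ commutes modulo compact operators with all $A_f$, $f\in L^\infty$, if and only if $X-A_q$ is compact for some $q\in QC$.*

*Proof.* Since $P_\theta=P_+-M_\theta P_+M_{\bar\theta}$, we have
$$M_sP_\theta-P_\theta M_s=\alpha(s)-M_\theta\alpha(s)M_{\bar\theta}.\tag{11}$$
Hence $[A_q][A_f]=[A_{qf}]=[A_f][A_q]$ for $q\in QC$. For the converse we may assume that $X=X^*$ and $\|X\|\le1$.

By Theorem 1, $x=[X]$ belongs to the closed algebra $\mathcal D=\pi(C+H^\infty)$. The minimal unitary dilation of $S_\theta$ is $M_z$ on $L^2$, and essential liftings are operators $M_\psi$ with $\psi\in C+H^\infty$. So Theorem 2 gives
$$\|y\|=\inf\{\|\psi\|_\infty:\ \psi\in C+H^\infty,\ \pi(\psi)=y\},\qquad y\in\mathcal D.$$

Let $\tau$ map the rectangle $\{|\operatorname{Re}w|<2,\ |\operatorname{Im}w|<2^{-n-2}\}$ conformally onto $\mathbb D$. Since $x$ is selfadjoint, $\tau(x)\in\mathcal D$ and $\|\tau(x)\|<1$. Write $\tau(x)=\pi(\psi)$ with $\|\psi\|_\infty<1$. Expanding $\tau^{-1}$ in a power series, we see that $\phi=\tau^{-1}\circ\psi$ lies in $C+H^\infty$ and $\pi(\phi)=x$. The real function $v_n=\operatorname{Re}\phi$ satisfies
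$$|v_n|\le2,\qquad [A_{v_n}]=x,\qquad \|\alpha(v_n)\|_e\le2\|H_{v_n}\|_e\le2\|\operatorname{Im}\phi\|_\infty<2^{-n}.$$

We glue the functions $v_n$ together by the method of quasicentral approximate units. For $e\in QC$ define an operator on $L^2\oplus L^2$ by
$$\Phi_j(e)=\alpha(ev_j)\oplus P_\theta M_{e(v_j-v_1)}P_\theta.$$
By (11), the second summand is compact. If $s,e\in QC$ and $|e|\le1$, then (11) and the Leibniz rule for $\alpha$ show that
$$\Phi_j(se)-M_s\Phi_j(e)\ \text{ is compact and has norm at most }8\|\alpha(s)\|.\tag{12}$$
In particular, $\|\Phi_j(e)\|_e\le\|\Phi_j(1)\|_e<2^{-j}$ whenever $|e|\le1$.

We construct functions $1=e_0\ge e_1\ge\dots\ge0$ in $QC$ such that, for $n\ge1$,
$$\int e_n\,dm\le2^{-n},\qquad (e_{n-1}-e_n)v_n\in QC,\qquad \|\Phi_j(e_n)\|<2^{-j}\quad(j=n,n+1).$$
Suppose that $e_{n-1}$ is given. Taking a multiple of the squared modulus of Wolff's function, we find $g\in QC$ with $0<g\le1$ almost everywhere and $gv_n\in QC$. The sequence $\alpha((1-g)^l)$ tends to zero weakly in the Banach space of compact operators. By Mazur's theorem, there are convex combinations $s_k$ of the functions $(1-g)^l$, $l\ge k$, such that $\|\alpha(s_k)\|\to0$.

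We have $(1-s_k)v_n\in QC$, because $1-s_k\in g\cdot QC$. Also $M_{s_k}\to0$ strongly, so (12) gives
$$\limsup_k\|\Phi_j(s_ke_{n-1})\|\le\|\Phi_j(e_{n-1})\|_e<2^{-j}.$$
Thus $e_n=s_ke_{n-1}$ has the required properties for large $k$.

Put $q=\sum_{n\ge1}(e_{n-1}-e_n)v_n$, so that $|q|\le2$. The operators $\Phi_n(e_{n-1}-e_n)$ are compact, and for $n\ge2$ their norms are less than $2^{1-n}$. Their sum, which equals $\alpha(q)\oplus P_\theta M_{q-v_1}P_\theta$, is therefore compact. Hence $q\in QC$ and $[A_q]=[A_{v_1}]=[X]$. ∎

### 4.2. A Weyl–von Neumann theorem for the functional calculus

We use Sarason's description of the unimodular functions in $QC$ [20]. They are the functions $u=z^ne^{iv}$ with $n\in\mathbb Z$ and real $v\in\mathrm{VMO}$, and the Toeplitz operator $T_u$ on $H^2$ has index $-n$.

**Proposition 4.2.** *For inner functions $\theta_1,\theta_2$ the following are equivalent:*

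1. *there is a unitary operator $X:K_{\theta_1}\to K_{\theta_2}$ such that $Xh(S_{\theta_1})-h(S_{\theta_2})X$ is compact for all $h\in H^\infty$;*
2. *there is an invertible operator with the same property;*
3. *$\theta_2=e^{iv}\theta_1$ on $\mathbb T$ for a real function $v\in\mathrm{VMO}$.*

*Proof.* Put $u=\theta_2\bar\theta_1$ and $J=P_{\theta_2}|K_{\theta_1}$. If $u\in QC$, then
$$P_{\theta_1}-P_{\theta_2}=M_{\theta_1}(M_uP_+M_{\bar u}-P_+)M_{\bar\theta_1}$$
is compact. In this case $J$ is unitary and intertwines the two calculi, both modulo compact operators. Moreover, $\ker J=\theta_2\ker T_u$ and $\ker J^*=\theta_1\ker T_{\bar u}$, so $\operatorname{ind}J=\operatorname{ind}T_u$.

Under assertion 3 this index is zero. Then $J$ is a compact perturbation of a unitary operator, which gives assertion 1. Clearly, assertion 1 implies assertion 2.

Assume assertion 2. Taking $h=\theta_1$ and $h=\theta_2$, we see that $\theta_1(S_{\theta_2})$ and $\theta_2(S_{\theta_1})$ are compact. The description of $\ker\pi$ gives $u\in QC$. By Theorem 1, the Fredholm operator $X^{-1}J$ is a compact perturbation of some $A_g$. Truncated Toeplitz operators are antiunitarily equivalent to their adjoints [21], so $\operatorname{ind}A_g=0$. Thus $\operatorname{ind}T_u=0$, and assertion 3 follows. ∎

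**Remark.** Moving the zeros of an infinite interpolating Blaschke product $\theta_1$ sufficiently little, we get a relatively prime product $\theta_2$ such that $\theta_2\bar\theta_1$ is continuous. Then $J$ is not compact, whereas no nonzero operator intertwines $S_{\theta_1}$ and $S_{\theta_2}$ exactly. So the zeros in (3) must be understood modulo compact operators in Theorem 2, even for scalar inner characteristic functions.

### 4.3. Commutators in Schatten classes

For von Neumann algebras, the Johnson–Parrott theorem has a version for the Schatten classes $\mathfrak S_p$ [10]. For model operators this is true only in the exceptional case described below.

We need two facts about finite products of interpolating Blaschke products; see [16, Lectures VII and IX].

**(a)** An inner function $\theta$ is such a product if and only if no sequence $\theta\circ b_n$, where the $b_n$ are automorphisms of $\mathbb D$, tends to zero locally uniformly.

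**(b)** (V. Vasyunin.) Such a function factors as $\theta=\prod\theta_j$, where the $\theta_j$ are finite Blaschke products of bounded degree with two properties. The map $f\mapsto(P_{\theta_j}f)_j$ is an isomorphism of $K_\theta$ onto $\bigoplus K_{\theta_j}$. For each bounded sequence $h_j\in H^\infty$ there is $h\in H^\infty$ with $h-h_j\in\theta_jH^\infty$ for all $j$.

**Proposition 4.3.** *Let $1\le p<\infty$. The following are equivalent:*

1. *if $XA_h-A_hX\in\mathfrak S_p$ for all $h\in H^\infty$, then $X-A_g\in\mathfrak S_p$ for some $g\in H^\infty$;*
2. *$\theta$ is a finite product of interpolating Blaschke products.*

*Proof.* Assume assertion 2. By (b), we may transfer $X$ to $\bigoplus K_{\theta_j}$. There it commutes modulo $\mathfrak S_p$ with every bounded operator $M=\bigoplus M_j$ such that $M_j\in\{S_{\theta_j}\}'$. By the closed graph theorem, $\|XM-MX\|_{\mathfrak S_p}\le c_X\|M\|$.

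Averaging $X-MXM$ over $M=\bigoplus(\pm I)$, we see that $X$ differs from its block diagonal part $\bigoplus X_j$ by an element of $\mathfrak S_p$. By (1), there are contractions $M_j\in\{S_{\theta_j}\}'$ with
$$\operatorname{dist}(X_j,\{S_{\theta_j}\}')\le c\,\|X_jM_j-M_jX_j\|.$$
The right sides form an $\ell^p$ sequence. Since the blocks have bounded dimension, assertion 1 follows.

Now suppose that assertion 1 holds and assertion 2 fails. The operators $X$ in assertion 1 form a Banach space with the norm $\|X\|+\sup_{\|h\|_\infty\le1}\|XA_h-A_hX\|_{\mathfrak S_p}$. By the open mapping theorem, $\inf_g\|X-A_g\|_{\mathfrak S_p}$ is at most a constant $c_0$ times this norm. The same constant works for every $\theta\circ b$, as the unitary change of variable $f\mapsto\sqrt{b'}\,f\circ b$ shows.

By (a), choose $\theta_n=\theta\circ b_n$ tending to zero locally uniformly. The projections onto $K_{\theta_n}$ and $\bar\theta_nK_{\theta_n}=\overline{zK_{\theta_n}}$ tend strongly to the identity on $H^2$ and $H^2_-$, respectively. Compress a finite rank operator $Z:H^2\to H^2_-$ by these projections, use (8), and pass to the limit. We obtain
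$$\inf_{\Gamma\in\mathrm{Hank}}\|Z-\Gamma\|_{\mathfrak S_p}\le c_0\Big(\|Z\|+\sup_{\|h\|_\infty\le1}\|\delta_Z(h)\|_{\mathfrak S_p}\Big).\tag{13}$$

We show that (13) is false. Implied constants below depend only on $p$. Let $n_i=4^i$ for $1\le i\le L$. Put $a_{n_i}=n_i^{-1-1/p}$, and put $a_n=0$ for all other $n$. In the bases $\{z^k\}$ and $\{\bar z^{j+1}\}$, let $Z$ have the matrix
$$Z_{jk}=(k-j)a_{j+k},\qquad j,k\ge0.$$
Then $\|Z\|\le\sum n_i^{-1/p}\lesssim1$.

This matrix is antisymmetric and Hankel matrices are symmetric, so the left side of (13) equals $\|Z\|_{\mathfrak S_p}$. The diagonal blocks $n_i/4\le j,k\le3n_i/4$ are disjoint. Each of them meets just one nonzero antidiagonal and has $\mathfrak S_p$ norm $\gtrsim1$. Hence $\|Z\|_{\mathfrak S_p}^p\gtrsim L$.

Let $h=\sum\hat h(\nu)z^\nu$ with $\|h\|_\infty\le1$. The matrix of $\delta_Z(z^\nu)$ is $(2\nu a_{j+k+\nu})$. Therefore $\delta_Z(h)$ is the Hankel matrix generated by the coefficients of $\sum\beta_i$, where
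$$\beta_i(z)=2n_i^{-1/p}z^{n_i}g_i(1/z),\qquad g_i(z)=\frac1{n_i}\sum_{\nu\le n_i}\nu\,\hat h(\nu)z^\nu.$$
By V. Peller's theorem [17, Chapter 6], its $\mathfrak S_p$ norm is comparable to the norm of $\sum\beta_i$ in the Besov space $B^{1/p}_p$. Since $\deg\beta_i\le4^i$, the dyadic description of this space and Young's inequality give
$$\|\delta_Z(h)\|_{\mathfrak S_p}^p\lesssim\sum_in_i\|\beta_i\|_p^p\lesssim\sum_{i=1}^L\|g_i\|_p^p.$$

The inequalities of Bernstein and M. Riesz give $\|g_i\|_{2p}\lesssim1$, and Parseval's identity gives $\sum\|g_i\|_2^2\le2$. For every $\varepsilon>0$ there is $c_\varepsilon$ such that $t^p\le\varepsilon(1+t^{2p})+c_\varepsilon t^2$ for all $t\ge0$. Consequently, $\sum_{i\le L}\|g_i\|_p^p=o(L)$ as $L\to\infty$, uniformly in $h$. This contradicts (13). ∎

## References

1. A. B. Aleksandrov, V. V. Peller, *Hankel operators and similarity to a contraction*, Int. Math. Res. Not. 1996, no. 6, 263–275.
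2. R. V. Bessonov, *Fredholmness and compactness of truncated Toeplitz and Hankel operators*, Integral Equations Operator Theory 82 (2015), 451–467.
3. J. Bourgain, *New Banach space properties of the disc algebra and $H^\infty$*, Acta Math. 152 (1984), 1–48.
4. J. Bourgain, *On the similarity problem for polynomially bounded operators on Hilbert space*, Israel J. Math. 54 (1986), 227–241.
5. J. F. Carlson, D. N. Clark, C. Foias, J. P. Williams, *Projective Hilbert $A(\mathbb D)$-modules*, New York J. Math. 1 (1994), 26–38.
6. I. Chalendar, E. Fricain, D. Timotin, *Recent results on truncated Toeplitz operators*, arXiv:1601.01510.
7. E. Christensen, *Extensions of derivations II*, Math. Scand. 50 (1982), 111–122.
8. K. R. Davidson, *On operators commuting with Toeplitz operators modulo the compact operators*, J. Funct. Anal. 24 (1977), 291–302.
9. S. R. Garcia, W. T. Ross, W. R. Wogen, *$C^*$-algebras generated by truncated Toeplitz operators*, arXiv:1203.2412.
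10. T. B. Hoover, *Derivations, homomorphisms, and operator ideals*, Proc. Amer. Math. Soc. 62 (1977), 293–298.
11. B. E. Johnson, S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. 11 (1972), 39–61.
12. S. Looi, *Bounded symbols and one-component geometry*, arXiv:2610.31382.
13. P. Ma, *Bounded symbols and one-component inner functions*, arXiv:2610.28417.
14. R. A. Martínez-Avendaño, *Essentially Hankel operators*, J. London Math. Soc. 66 (2002), 741–752.
15. P. S. Muhly, *Compact operators in the commutant of a contraction*, J. Funct. Anal. 8 (1971), 197–224.
16. N. K. Nikolski, *Treatise on the Shift Operator*, Springer, 1986.
17. V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
18. G. Pisier, *A polynomially bounded operator on Hilbert space which is not similar to a contraction*, J. Amer. Math. Soc. 10 (1997), 351–369.
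19. D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967), 179–203.
20. D. Sarason, *Algebras of functions on the unit circle*, Bull. Amer. Math. Soc. 79 (1973), 286–299; *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. 207 (1975), 391–405.
21. D. Sarason, *Algebraic properties of truncated Toeplitz operators*, Oper. Matrices 1 (2007), 491–526.
22. B. Sz.-Nagy, C. Foias, H. Bercovici, L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
23. T. Wolff, *Two algebras of bounded functions*, Duke Math. J. 49 (1982), 321–328.
24. J. Xia, *A characterization of compact perturbations of Toeplitz operators*, Trans. Amer. Math. Soc. 361 (2009), 5163–5175.
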